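\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\weight}{weight}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\des}{des}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}{\Large\sc The Two-Species TASEP with Parallel Update}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the stationary distribution of the two-species TASEP with fully parallel update, on a ring and on a segment with open boundaries. In this model, heavy particles overtake light particles, both overtake holes, and all possible exchanges are attempted independently at each time step. Our main result expresses the steady state probabilities as positive sums over tableaux, for any number of light particles and all hopping probabilities in $(0,1)$. We deduce formulas for the partition functions and the phase diagram of the open system. For the ordinary parallel TASEP on $\mathbb Z$, we obtain an exact stationary shock between any two densities $0<\rho_-<\rho_+<1$. Finally, we show that the product form of our solution is impossible if two neighboring exchanges are never allowed to succeed together.
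\end{abstract}

\section{Introduction}

The Totally Asymmetric Simple Exclusion Process (TASEP) describes particles that hop to the right on a one-dimensional lattice, with at most one particle per site. Under the \emph{parallel update}, time is discrete, and at each step every particle with a hole in front of it hops with probability $p$. This is the Nagel--Schreckenberg traffic model with maximal velocity one. Its stationary distribution on a ring is given in \cite{ssni}. With open boundaries it was found by Evans, Rajewsky and Speer \cite{ers} and by de Gier and Nienhuis \cite{gn}, and Duchi and Schaeffer \cite{ds} gave a combinatorial derivation.

Here we study the parallel update with two species. States are words of length $n$ in the letters $\D$ (a heavy particle), $\A$ (a light particle) and $\E$ (a hole), placed on a ring or on a segment. The basic moves and their probabilities are
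\[
\D\E\xrightarrow{\ p\ }\E\D,\qquad
\D\A\xrightarrow{\ \beta\ }\A\D,\qquad
\A\E\xrightarrow{\ \alpha\ }\E\A .
\]
On the segment, an initial $\E$ becomes $\D$ with probability $\alpha_0$, and a final $\D$ becomes $\E$ with probability $\beta_0$. All five parameters lie in $(0,1)$. The number $r$ of light particles is conserved, and on the ring we assume $r\ge1$.

To define one step, count the two ends of the segment as bonds, and call a bond \emph{active} if one of these moves applies to it. Each active bond $e$ \emph{fires} independently with the corresponding probability $p_e$, and all the moves that fire are carried out. Two active bonds share a letter only in a factor $\D\A\E$. If both fire, the heavy particle and the hole both cross the light particle:
\begin{equation}\label{rule}
\D\A\E\longrightarrow
\begin{cases}
\A\D\E&\text{with probability }\beta(1-\alpha),\\
\D\E\A&\text{with probability }\alpha(1-\beta),\\
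\E\A\D&\text{with probability }\alpha\beta .
\end{cases}
\end{equation}
Thus a run of selected descents is reversed, as in the random Ungar moves of Defant and Li \cite{dl}. Sending all the probabilities to zero in fixed ratios gives the usual two-species TASEP in continuous time.

The continuous-time process is solved by the Matrix Ansatz of Derrida, Evans, Hakim and Pasquier \cite{dehp}. The two-species version is due to Derrida, Janowsky, Lebowitz and Speer \cite{djls} on the ring; for the segment see \cite{arita,uchiyama}.

\begin{thm}[Matrix Ansatz in continuous time]\label{old}
Let the five moves have rates $1,\beta,\alpha,\alpha_0,\beta_0$. Suppose that
\[
DE=D+E,\quad \beta DA=A,\quad \alpha AE=A,\quad
\alpha_0\langle W|E=\langle W|,\quad \beta_0D|V\rangle=|V\rangle .
\]
Read a state $X$ as a product of these matrices. Then $\operatorname{tr}X$ on the ring, and $\langle W|X|V\rangle$ on the segment, satisfy the balance equations whenever they are defined.
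\end{thm}

One can take $A$ of rank one, so the light particles cut the steady state into blocks. This leads to the exact shock measures of \cite{djls}, which have a description by conditioned random walks \cite{ffk}, and to the tableau formula of Mandelshtam \cite{mandelshtam}.

Much less is known for the parallel update. Evans \cite{evans} solved it for particles that have different hopping probabilities but cannot overtake. Martin and Schmidt \cite{ms} treated several species under sequential and sublattice updates, but the coupling that defines their processes is not monotone for the fully parallel update. The closest earlier work is by Woelki and Schreckenberg \cite{ws}. They wrote the one-species open steady state as a nearest-neighbor factor times a matrix product, and solved a parallel process on a ring with a single defect. Our solution has the same general form. To our knowledge, no analogue of Theorem \ref{old} was known for the parallel update with an arbitrary number of light particles, and no analogue of the shock measures of \cite{djls} was known for general densities.

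This paper provides both. In Section \ref{sec_tab} we define parallel Catalan tableaux and prove that they give the steady state. In Section \ref{sec_enum} we enumerate them and find the limiting current. In Section \ref{sec_shock} we construct the shock measures of the one-species parallel TASEP. In Section \ref{sec_rule} we show that the product form forces the last line of \eqref{rule}. We do not treat three or more species of particles.

\section{Parallel Catalan tableaux}\label{sec_tab}

Throughout, we set
\[
t=\frac p{1-p},\qquad x=1+t=\frac1{1-p},\qquad
a=t\,\frac{1-\alpha}{\alpha},\qquad b=t\,\frac{1-\beta}{\beta},
\]
and define $a_0,b_0$ from $\alpha_0,\beta_0$ in the same way. The \emph{odds} $p_e/(1-p_e)$ of the five moves are then $t$, $t/b$, $t/a$, $t/a_0$ and $t/b_0$.

\begin{defn}
A \emph{block} is a word $w$ in $\{\D,\E\}^*$, possibly empty. Its \emph{diagram} has a row for each $\D$, a column for each $\E$, and a box $(i,j)$ whenever $i<j$, $w_i=\D$ and $w_j=\E$. We write $d(w)$, $e(w)$ and $\des(w)$ for the numbers of $\D$'s, $\E$'s and factors $\D\E$ in $w$.
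\end{defn}

\begin{defn}
A \emph{parallel Catalan tableau} of \emph{type} $w$ is a partial filling of the diagram of $w$ with the symbols $R$, $C$ and $*$, subject to these rules:
\begin{enumerate}
\item The box $(i,j)$ is empty if some box $(i,j')$ with $j'<j$ contains $R$ or $*$.
\item The box $(i,j)$ is empty if some box $(i',j)$ with $i'>i$ contains $C$ or $*$.
\item Each remaining box contains exactly one symbol.
\end{enumerate}
A row is \emph{free} if it contains neither $R$ nor $*$. A column is \emph{free} if it contains neither $C$ nor $*$.
\end{defn}

\begin{defn}
For a tableau $T$ and a block $w$, put
\[
\wt(T)=t^{\#\{*\}}\,a^{\#\{\text{free columns}\}}\,b^{\#\{\text{free rows}\}},
\qquad
\br{w}_{a,b}=\sum_{T\text{ of type }w}\wt(T).
\]
We also use the bracket with other values in place of $a$ and $b$, with $0^0=1$.
\end{defn}

\begin{defn}
The \emph{weight} of a cyclic word $X=\A w_1\A w_2\cdots\A w_r$ is $\weight(X)=\prod_{i=1}^r\br{w_i}_{a,b}$. The weight of a word $X=w_0\A w_1\cdots\A w_r$ on the segment is
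\[
\weight(X)=\br{w_0}_{a_0,b}\,\br{w_1}_{a,b}\cdots\br{w_{r-1}}_{a,b}\,\br{w_r}_{a,b_0},
\]
which means $\br{w_0}_{a_0,b_0}$ if $r=0$. In both cases, let
\[
h(X)=\prod_{e\text{ active in }X}\frac1{1-p_e}.
\]
\end{defn}

\begin{thm}\label{main}
Fix $n$ and $r$, and on the ring also fix the number of heavy particles. The two-species parallel TASEP has a unique stationary distribution, given by
\[
\Prob(X)=\frac{h(X)\weight(X)}{Z},
\]
where $Z$ is the sum of the numerators over all states.
\end{thm}

For example, there are three tableaux of type $\D\E$, and $\br{\D\E}_{a,b}=a+b+t$. On a ring with $\alpha=\beta=p$, the states $\A\A\D\E$, $\A\A\E\D$ and $\A\D\A\E$ have numerators $x(1+x)$, $x^2$ and $x^2$. Their probabilities are in the ratio $(2-p):1:1$.

The tableaux without a $*$ are the Catalan tableaux that fill the blocks in \cite{mandelshtam}. With unit bulk rates, the continuous-time limit of Theorem \ref{main} on the segment is the formula of that paper.

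\subsection{A Matrix Ansatz for the parallel update}

We first show that a quadratic algebra suffices for the parallel update. Functions of words are extended linearly. A scalar inside a word stands for that multiple of the empty word.

\begin{thm}\label{ansatz}
Let $W$ be a function on words, or on cyclic words containing an $\A$. Suppose that $W$ is unchanged by the substitutions
\begin{equation}\label{bulk}
\D\E=\D+\E+t,\qquad \D\A=b\A,\qquad \A\E=a\A,
\end{equation}
wherever they are made. On the segment, suppose also that for all words $Y$,
\begin{equation}\label{ends}
W(\E Y)=a_0W(Y),\qquad W(Y\D)=b_0W(Y).
\end{equation}
Then $h(X)W(X)$ satisfies the balance equations of the two-species parallel TASEP.
\end{thm}

\begin{proof}
Call a bond of $X$ an \emph{ascent} if it carries $\E\D$, $\A\D$ or $\E\A$. The left end is an ascent if $X$ begins with $\D$, and the right end is an ascent if $X$ ends with $\E$. For an ascent $e$, let $\tau_e$ be the odds of the basic move that creates it.

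A bond that fires becomes an ascent. Conversely, for each set $S$ of ascents of $X$ there is exactly one state $X^S$ that is taken to $X$ when precisely the bonds in $S$ fire. Multiplying the probability of this event by $h(X^S)$ cancels the factors of the active bonds that do not fire, and leaves $\prod_{e\in S}\tau_e$. The balance equation at $X$ is therefore
\begin{equation}\label{balance}
\sum_S\Big(\prod_{e\in S}\tau_e\Big)W(X^S)=h(X)W(X).
\end{equation}

A $\D$ can belong to an ascent only through its left bond, and an $\E$ only through its right bond. So the ascents lie in disjoint factors of $X$, each of which is $\E\D$, $\A\D$, $\E\A$, $\E\A\D$, an initial $\D$ or a final $\E$. We sum over $S$ one factor at a time. By \eqref{bulk},
\begin{align*}
\E\D+t\,\D\E&=(\E+t)(\D+t),\\
\A\D+\tfrac tb\,\D\A&=\A(\D+t),\\
\E\A+\tfrac ta\,\A\E&=(\E+t)\A,\\
\E\A\D+\tfrac ta\,\A\E\D+\tfrac tb\,\E\D\A+\tfrac{t^2}{ab}\,\D\A\E&=(\E+t)\A(\D+t).
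\end{align*}
An initial $\D$ contributes $\D+\frac t{a_0}\E$, which equals $\D+t$ by \eqref{ends}. Likewise a final $\E$ contributes $\E+t$. Hence the left side of \eqref{balance} is $W(\widehat X)$, where $\widehat X$ is obtained from $X$ by replacing each maximal run $\D^k$ by $(\D+t)\D^{k-1}$, and each maximal run $\E^k$ by $\E^{k-1}(\E+t)$.

Now move each shifted letter to the other end of its run:
\[
(\D+t)\D^{k-1}=\D^{k-1}(\D+t),\qquad \E^{k-1}(\E+t)=(\E+t)\E^{k-1}.
\]
The shifted letters are then exactly the $\D$'s and $\E$'s that belong to active bonds. By \eqref{bulk},
\[
(\D+t)(\E+t)=(1+t)\,\D\E,\qquad
(\D+t)\A=\big(1+\tfrac tb\big)\D\A,\qquad
\A(\E+t)=\big(1+\tfrac ta\big)\A\E .
\]
For a factor $\D\A\E$ we apply the last two identities in turn. By \eqref{ends}, an initial $\E+t$ equals $(1+t/a_0)\E$, and a final $\D+t$ equals $(1+t/b_0)\D$. Each active bond thus contributes one plus its odds, which is $1/(1-p_e)$. So $W(\widehat X)=h(X)W(X)$.
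\end{proof}

The next lemma uses the corner removal argument of \cite{cw,mandelshtam}, with one extra case.

\begin{lemma}\label{bracket}
The bracket $\br{\,\cdot\,}_{a,b}$ is the unique function on blocks that equals $1$ on the empty block and satisfies
\begin{equation}\label{rec}
\br{X\D\E Y}=\br{X\D Y}+\br{X\E Y}+t\br{XY},\qquad
\br{\E Y}=a\br Y,\qquad \br{X\D}=b\br X .
\end{equation}
\end{lemma}

\begin{proof}
The box of the displayed factor $\D\E$ is never forced to be empty. If it contains $C$, the rest of its column is empty, and deleting that column is a weight-preserving bijection onto the tableaux of type $X\D Y$. If it contains $R$, deleting its row gives the tableaux of type $X\E Y$. If it contains $*$, deleting both gives the tableaux of type $XY$ and removes a factor $t$. An initial $\E$ is a free column with no boxes, and a final $\D$ is a free row with no boxes. This proves \eqref{rec}. Uniqueness follows by induction on the length, since one of the three relations applies to every nonempty block.
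\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bracket}, the function $\weight$ satisfies \eqref{bulk} and \eqref{ends}. Theorem \ref{ansatz} shows that the stated distribution is stationary. It is positive everywhere, so all states are recurrent, and it remains to find a state accessible from all the others.

Any active bond can fire alone. On the segment we reach $\E^{n-r}\A^r$ by moving the heavy particles out on the right and then moving the holes to the left. On the ring we hold one light particle fixed and sort the other letters, reaching a rotation of $\A\E^l\A^{r-1}\D^k$. Sending one $\D$ or one $\E$ around the ring to the other end of its run rotates this state by one site. So every rotation is accessible.
\end{proof}

\begin{rem}
The same proof allows the $i$th light particle to have its own probabilities $\alpha_i,\beta_i$. The block between light particles $i$ and $i+1$ then has weight $\br w_{a_i,b_{i+1}}$.
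\end{rem}

\section{Enumeration of parallel Catalan tableaux}\label{sec_enum}

The factor $h(X)$ also splits over the blocks. Put
\[
f_{a,b}(w)=x^{\des(w)}\big(1+\tfrac ta\big)^{[w\text{ begins with }\E]}
\big(1+\tfrac tb\big)^{[w\text{ ends with }\D]}\br w_{a,b},
\]
where $[\,\cdot\,]$ is an indicator. Then $h(X)\weight(X)$ is the product of these quantities over the blocks of $X$, with the same parameters as in $\weight(X)$. Let
\[
F_{a,b}(z,y)=\sum_w f_{a,b}(w)\,z^{d(w)}y^{e(w)}.
\]

\begin{thm}\label{gf}
Let $u,v$ be the power series in $z,y$ without constant term defined by
\[
z=\frac{u(1-v)}{1+tv},\qquad y=\frac{v(1-u)}{1+tu},
\]
and let $\Delta=1+t(u+v-uv)$. Then
\[
F_{a,b}(z,y)=\frac{\Delta}{(1-av)(1-bu)} .
\]
\end{thm}

\begin{proof}
We compute with formal series modulo the relation $\D\E=\D+\E+t$. Set $P=z\D(1-z\D)^{-1}$ and $Q=y\E(1-y\E)^{-1}$. Decomposing a block into runs gives
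\[
F_{a,b}=\Big\langle\big(1+(1+\tfrac ta)Q\big)(1-xPQ)^{-1}\big(1+(1+\tfrac tb)P\big)\Big\rangle_{a,b}.
\]
We have $(1-xPQ)^{-1}=(1-y\E)M^{-1}(1-z\D)$, where
\[
M=(1-z\D)(1-y\E)-xzy\,\D\E=1-t^2zy-z(1+ty)\D-y(1+tz)\E .
\]
The factors to the left of $M^{-1}$ multiply to $1+\frac ta y\E$, and those to the right multiply to $1+\frac tb z\D$. Hence $F_{a,b}=(1+ty)(1+tz)\br{M^{-1}}_{a,b}$.

Put $\kappa=\Delta/((1+tu)(1+tv))$. Substitution gives
\[
1+tz=\frac\Delta{1+tv},\qquad 1+ty=\frac\Delta{1+tu},\qquad 1-t^2zy=\kappa(1+tuv).
\]
Therefore
\[
M=\kappa\big(1+tuv-u(1-v)\D-v(1-u)\E\big)=\kappa(1-u\D)(1-v\E).
\]
In $M^{-1}=\kappa^{-1}(1-v\E)^{-1}(1-u\D)^{-1}$ every $\E$ precedes every $\D$, so the bracket replaces $\E$ by $a$ and $\D$ by $b$. Since $(1+ty)(1+tz)=\kappa\Delta$, the formula follows.
\end{proof}

\begin{thm}\label{Z}
On the ring with $k$ heavy particles, $l$ holes and $r$ light particles,
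\[
Z=\frac nr\,[u^kv^l]\,
\frac{\Delta^{r+1}(1-u-v-tuv)(1+tv)^{k-1}(1+tu)^{l-1}}
{(1-v)^{k+1}(1-u)^{l+1}(1-av)^r(1-bu)^r}.
\]
On the segment, with $m=n-r$,
\[
Z=[u^m]\,\frac{(1+2tu-tu^2)^{r+1}(1-2u-tu^2)(1+tu)^{m-1}}
{(1-u)^{m+1}(1-a_0u)(1-b_0u)(1-au)^r(1-bu)^r}.
\]
\end{thm}

\begin{proof}
On the ring, marking one light particle shows that $rZ=n\,[z^ky^l]F_{a,b}^r$. With $\phi(s)=(1+ts)/(1-s)$ we have $u=z\phi(v)$ and $v=y\phi(u)$. The Lagrange--Good formula \cite{good} states that for any series $G$,
\[
[z^ky^l]\,G(u,v)=[u^kv^l]\,G(u,v)\,\phi(v)^k\phi(u)^l
\Big(1-\frac{uv\,\phi'(u)\phi'(v)}{\phi(u)\phi(v)}\Big).
\]
The first formula follows from $\phi'(s)/\phi(s)=x/((1-s)(1+ts))$ and the identity
\[
(1-u)(1-v)(1+tu)(1+tv)-x^2uv=\Delta\,(1-u-v-tuv).
\]
On the segment we set $y=z$, so that $v=u$. Theorem \ref{gf} gives $F_{a_0,b}F_{a,b_0}=F_{a_0,b_0}F_{a,b}$, whence $Z=[z^m]F_{a_0,b_0}F_{a,b}^r$. Now apply the one-variable formula $[z^m]G(u)=[u^m]\,G\,\phi^m(1-u\phi'/\phi)$.
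\end{proof}

We next find the phase diagram of the segment when all three exchanges have probability $p$, so that $a=b=1$. The \emph{current} $J_n$ is the expected number of heavy particles that enter in one step of the stationary process. For $0<u<\bar u=1/(1+\sqrt x)$, define
\[
z(u)=\frac{u(1-u)}{1+tu},\qquad
j(u)=\frac{tu(1-u)}{1+2tu-tu^2},\qquad
\ell(u)=\frac{2xu(1+tu)}{(1+2tu-tu^2)(1-2u-tu^2)} .
\]

\begin{thm}\label{phase}
Let $\alpha=\beta=p$ and $r/n\to c\in(0,1)$. There is a unique $u_c\in(0,\bar u)$ with $\ell(u_c)=(1-c)/c$. Put $u_*=\min(u_c,1/a_0,1/b_0)$. Then
\[
\lim_{n\to\infty}J_n=j(u_*)=
\begin{cases}
\alpha_0(p-\alpha_0)/(p-\alpha_0^2)&\text{if }u_*=1/a_0,\\
\beta_0(p-\beta_0)/(p-\beta_0^2)&\text{if }u_*=1/b_0,\\
j(u_c)&\text{if }u_*=u_c .
\end{cases}
\]
\end{thm}

\begin{proof}
The function $z(u)$ increases on $(0,\bar u)$. Its inverse series has positive coefficients and converges for $|z|<z(\bar u)$. Write $F(u)$ for $F_{1,1}(z(u),z(u))$, and let $P_u$ be the law on blocks given by
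\[
P_u(w)=z(u)^{|w|}f_{1,1}(w)/F(u).
\]
Differentiating Theorem \ref{gf} shows that the mean length under $P_u$ is $\ell(u)$. The mean is strictly increasing in $z$, and $\ell$ runs from $0$ to $\infty$. This gives $u_c$.

If $w$ does not end with $\D$, then $f_{1,1}(w\D^i)=xf_{1,1}(w)$ for all $i\ge1$. So under $P_u$ a block ends with $\D$ with probability $xz/(1+tz)=j(u)/p$.

In the steady state, heavy particles cross each light particle at mean rate $J_n$. Hence $J_n/p$ is the expected fraction of the inner blocks $w_1,\dots,w_{r-1}$ that end with $\D$. Fix $\varepsilon>0$, and let $\mathcal B$ be the event that this fraction differs from $j(u_*)/p$ by more than $\varepsilon$. Let $m=n-r$. For $u<u_*$ close to $u_*$, we drop the constraint on the total length and apply Hoeffding's inequality to the independent blocks:
\begin{equation}\label{upper}
Z\,\Prob(\mathcal B)\le C(u)\,z(u)^{-m}F(u)^{r-1}e^{-\varepsilon^2(r-1)/2}.
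\end{equation}
The constant $C(u)$ accounts for the two end blocks, and is finite because $a_0u<1$ and $b_0u<1$. We claim that
\begin{equation}\label{lower}
Z\ge z(u_*)^{-m}F(u_*)^{r-1}e^{-o(n)}.
\end{equation}

\emph{The case $u_*=u_c$.} Keep only the states with empty end blocks, and choose $u_n\to u_c$ with $\ell(u_n)=m/(r-1)$. The local limit theorem holds uniformly for $u$ in compact subsets of $(0,\bar u)$. So $r-1$ independent blocks of law $P_{u_n}$ have total length $m$ with probability of order $n^{-1/2}$. This gives \eqref{lower}.

\emph{The case $u_*<u_c$.} By symmetry assume $u_*=1/a_0$. The series $F_{a_0,1}(z,z)$ has positive coefficients, and its only singularity of smallest modulus is a simple pole at $z(u_*)$. Its $k$th coefficient is therefore at least a positive constant times $z(u_*)^{-k}$, for all $k\ge0$. Since $\ell(u_*)<(1-c)/c$, independent inner blocks of law $P_{u_*}$ have total length at most $m$ with probability tending to $1$. We give the remaining length to the first block and leave the last block empty. This again gives \eqref{lower}.

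For $u$ close enough to $u_*$, \eqref{upper} and \eqref{lower} imply $\Prob(\mathcal B)\to0$. Thus $J_n\to j(u_*)$. The first two values follow by substitution.
\end{proof}

\section{Shock measures for the parallel TASEP}\label{sec_shock}

We now turn to the ordinary one-species parallel TASEP on $\mathbb Z$. To locate a shock, mark a hole that is immediately followed by a particle, and write $\B$ for this pair $\E\D$. In continuous time, such a pair is the representation of a second class particle used by Ferrari and Pimentel \cite{fp}. The mark follows the hops at its two outer bonds:
\begin{equation}\label{Brule}
\D\B\to\B\D,\qquad \B\E\to\E\B,\qquad
\D\B\E\to\E\D\B\ \text{ if both bonds fire}.
\end{equation}
Writing out $\B=\E\D$ shows that the unmarked configuration evolves exactly as the parallel TASEP. The last move differs from \eqref{rule}, so $\B$ will need its own relations.

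\begin{defn}
For $\rho\in(0,1)$, let $K_\rho$ be the unique transition matrix on $\{\D,\E\}$ that gives $\D$ stationary probability $\rho$ and satisfies
\begin{equation}\label{markov}
K_\rho(\D,\E)K_\rho(\E,\D)=x\,K_\rho(\D,\D)K_\rho(\E,\E).
\end{equation}
Let $\nu_\rho$ be the law of the stationary chain indexed by $\mathbb Z$. This is the usual steady state of density $\rho$ \cite{ssni}.
\end{defn}

\begin{defn}\label{shockdef}
Let $0<\rho_-<\rho_+<1$ and $K_\pm=K_{\rho_\pm}$. Take four independent Markov chains indexed by $0,1,2,\dots$:
\[
\begin{array}{c|cccc}
\text{chain}&\eta^+&\zeta^+&\eta^-&\zeta^-\\ \hline
\text{transition matrix}&K_+&K_-&K_-&K_+\\
\text{letter at index }0&\D&\E&\E&\E
\end{array}
\]
Let $\Omega$ be the event that, for every $j\ge1$,
\[
d(\eta^+_1\cdots\eta^+_j)\ge d(\zeta^+_1\cdots\zeta^+_j)
\quad\text{and}\quad
e(\eta^-_1\cdots\eta^-_j)\ge e(\zeta^-_1\cdots\zeta^-_j).
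\]
The \emph{shock measure} $\mu_{\rho_-,\rho_+}$ is the law of $\cdots\eta^-_2\eta^-_1\,\B\,\eta^+_1\eta^+_2\cdots$ conditioned on $\Omega$.
\end{defn}

Both differences in the definition of $\Omega$ grow at rate $\rho_+-\rho_->0$, so they are almost surely bounded below. Prescribing long favorable initial segments then shows that $\Omega$ has positive probability.

\begin{thm}\label{shock}
The measure $\mu_{\rho_-,\rho_+}$ is stationary for the parallel TASEP seen from the marked pair. Far to the left it converges to $\nu_{\rho_-}$, and far to the right it converges to $\nu_{\rho_+}$.
\end{thm}

We prove this by placing the marked pair on a large ring together with one light particle, which maintains the two densities. The letters $\A$ and $\B$ never exchange. Up to rotation, a state is a cyclic word $\A X\B Y$ with $X,Y$ blocks. We count $\D\B$ and $\B\E$ as active bonds of probability $p$ in the factor $h$, and set
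\[
W(\A X\B Y)=\br{X\E}_{a,0}\,\br Y_{1,b}.
\]

\begin{lemma}\label{Bbalance}
The function $hW$ satisfies the balance equation at every state $\A X\B Y$ with $|X|,|Y|\ge2$.
\end{lemma}

\begin{proof}
By Lemma \ref{bracket}, $W$ respects \eqref{bulk}. It also respects
\begin{equation}\label{Brel}
\B\E=\B,\qquad \E\D\B=(\E+t)\B,\qquad \D\D\B=\D\B .
\end{equation}
The first relation is immediate. For the other two, apply $\br{U\D\E}_{a,0}=\br{U(\E+t)}_{a,0}$ with $U$ ending in $\E$ or in $\D$, respectively.

We sum over predecessors as in \eqref{balance}. Besides the earlier possibilities, $\B\D$ can come from $\D\B$ with factor $t$, $\E\B$ can come from $\B\E$ with factor $t$, and $\E\D\B$ can come from $\D\B\E$ with factor $t^2$. Each of these three moves uses letters that no other move uses. Let $\B'$ denote $\B(\D+t)$ if $\B$ is followed by $\D$, and $\B$ otherwise. There are three cases.

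\emph{(i.) $\B$ is preceded by $\E$.} By \eqref{Brel},
\[
\E\B+t\,\B\E=(\E+t)\B,\qquad
\E\B\D+t\,\B\E\D+t\,\E\D\B=(\E+t)\B(\D+t).
\]
So the local sum is $(\E+t)\B'$.

\emph{(ii.) $\B$ is preceded by a maximal run $\D^k$ with $k\ge2$.} The ascent at the start of this run shifts its first letter. Since $\D(\B\D+t\,\D\B)=\D\B(\D+t)$, the local sum is
\[
(\D+t)\D^{k-1}\B'=x\,\D^k\B' .
\]

\emph{(iii.) $\B$ is preceded by $\E\D$.} The predecessors of the factor $\E\D\B$ contribute
\[
(\E+t)(\D+t)\B+t^2\,\D\B\E=x(\E+t)\D\B,
\]
since the two sides differ by $t\big((\E+t)\B-\E\D\B\big)=0$. If $\B$ is followed by $\D$, there is the further term $t(\E+t)(\D+t)\D\B=tx(\E+t)\D\B$. In either event the local sum is $x(\E+t)\D\B'$.

In all cases the runs are shifted as in the proof of Theorem \ref{ansatz}, with one exception: a run of $\D$'s directly before $\B$ is unshifted and carries the factor $x$ of its active bond. If a run of $\E$'s follows $\B$, we use $\B(\E+t)=x\,\B\E$. The other active bonds are treated as before, and the total is $hW$.
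\end{proof}

The next lemma identifies the two brackets in $W$ with probabilities.

\begin{lemma}\label{prob}
Let $\zeta$ be a chain with transition matrix $K_\rho$, and put $u=K_\rho(\D,\D)$ and $\theta=K_\rho(\E,\E)$. For a letter $L$, let $Q_L(w)$ be the probability, given $\zeta_0=L$, that $d(\zeta_1\cdots\zeta_j)\le d(w_1\cdots w_j)$ for all $j\le|w|$. Then
\[
Q_\E(w)=u^{d(w)}\theta^{e(w)}\br w_{1,1/u},\qquad
Q_\D(w)=u^{d(w)+1}\theta^{e(w)}\br{\D w}_{0,1/u}.
\]
\end{lemma}

\begin{proof}
Let $c_i$ be the number of $\E$'s before the $i$th $\D$ in $\zeta_1\zeta_2\cdots$. The event says that for each $i\le d(w)+1$, the number $c_i$ is at least the number of $\E$'s before the $i$th $\D$ of $w\D$. The increments $c_{i+1}-c_i$ are independent of each other and of $c_1$. By \eqref{markov}, their law is $q_0=u$ and $q_j=ux\theta^j$ for $j\ge1$.

On bounded functions $g$ on $\{0,1,\dots\}$, with the convention $g(-1)=0$, define
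\[
(\mathbf Dg)(k)=\sum_{j\ge0}q_j\,g(k+j),\qquad(\mathbf Eg)(k)=g(k-1).
\]
Let $\mathbf w$ be the product of these operators in the order given by $w$. The probability of the event is the expectation of $(\mathbf w1)(c_1)$. We have $\mathbf D1=1$, and comparing coefficients gives
\[
\mathbf D\mathbf E=u\mathbf E+\theta\mathbf D+tu\theta .
\]
So $\mathbf D/u$ and $\mathbf E/\theta$ satisfy the first relation in \eqref{rec}, and the third with $b=1/u$.

If $\zeta_0=\E$, then $c_1=k$ with probability $(1-\theta)\theta^k$. The expectation of $(\mathbf Eg)(c_1)$ is then $\theta$ times that of $g(c_1)$, which is the second relation with $a=1$. The first formula follows from the uniqueness in Lemma \ref{bracket}.

If $\zeta_0=\D$, we instead compare $\zeta_0\zeta_1\cdots$ with $\D w$. For this sequence $c_1=0$, and $(\mathbf Eg)(0)=0$ is the second relation with $a=0$. This gives the second formula.
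\end{proof}

\begin{proof}[Proof of Theorem \ref{shock}]
Put
\[
u=K_-(\D,\D),\qquad\theta=K_-(\E,\E),\qquad v=K_+(\E,\E),\qquad\theta'=K_+(\D,\D).
\]
Choose $\alpha,\beta\in(0,1)$ so that $a=1/v$ and $b=1/u$. On the states with $|X|+|Y|=N$, let $\mu_N$ be the probability measure proportional to
\begin{equation}\label{muN}
(u\theta')^{d(XY)}(v\theta)^{e(XY)}\,h(\A X\B Y)\,W(\A X\B Y).
\end{equation}
The first two factors are conserved by the dynamics, so Lemma \ref{Bbalance} applies to $\mu_N$.

The weight \eqref{muN} is a product $g_-(X)g_+(Y)$. For nonempty $Y$, Lemma \ref{prob} for $K_-$ shows that $g_+(Y)$ equals
\[
\theta'^{\,d(Y)}v^{e(Y)}x^{\des(\D Y)}\,Q_\E(Y)
\]
times a positive factor that depends only on the last letter of $Y$. The factors $\D\E$ and $\E\D$ alternate along $\D Y$. By \eqref{markov}, the expression in front of $Q_\E(Y)$ is therefore the probability that $\eta^+_1\cdots\eta^+_{|Y|}=Y$, up to another such factor. Hence for $|Y|=k\ge1$,
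\begin{equation}\label{gplus}
g_+(Y)=\gamma_+(Y_k)\,\mathbb P\big(\eta^+_1\cdots\eta^+_k=Y,\ \Omega^+_k\big),
\end{equation}
where $\gamma_+>0$ and $\Omega_k^+$ is the first condition of Definition \ref{shockdef} restricted to $j\le k$.

Let $X^*$ be $X$ read backwards with $\D$ and $\E$ interchanged. Lemma \ref{bracket} gives $\br{X\E}_{a,0}=\br{\D X^*}_{0,a}$. Apply the second formula of Lemma \ref{prob} to $K_+$ with its letters interchanged. The same computation gives the analogue of \eqref{gplus} for $g_-(X)$, in terms of $\eta^-$ and $\zeta^-$, with $X$ read from right to left.

The events $\Omega_k^+$ decrease to an event of positive probability, and the chains are mixing. So $\sum_{|Y|=k}g_+(Y)$ has a positive finite limit as $k\to\infty$. Moreover, under the normalized weights \eqref{gplus}, any fixed number of initial letters of $Y$ converge in law to those of $\eta^+$ conditioned on $\bigcap_k\Omega_k^+$. The same statements hold on the left. It follows that
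\[
\mu_N\big(\min(|X|,|Y|)\le L\big)=O(1/N)\qquad\text{for each fixed }L,
\]
and that $\mu_N$, seen from $\B$, converges locally to $\mu_{\rho_-,\rho_+}$.

By Lemma \ref{Bbalance}, one step of the dynamics leaves $\mu_N$ unchanged outside the set $\min(|X|,|Y|)\le1$. The total mass of that set is thus unchanged too, so the step changes $\mu_N$ by $O(1/N)$ in total variation. The update seen from $\B$ has finite range. Letting $N\to\infty$ proves stationarity.

Finally, conditioning a mixing chain on an event of positive probability does not change its limiting law at large indices. Two-state chains are reversible, so this also applies to the left half. This gives the two limits $\nu_{\rho_\pm}$.
\end{proof}

\section{Other rules for neighboring exchanges}\label{sec_rule}

One could update a factor $\D\A\E$ differently, for instance by giving one of its two bonds priority. We close by showing that no such priority rule has a steady state that factors over the blocks.

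\begin{thm}
Replace \eqref{rule} by any probability distribution on the rearrangements of $\D\A\E$, and keep the other moves. Consider the ring with one heavy particle, one hole and $r\ge4$ light particles. Suppose that it has a stationary distribution proportional to $\prod_if(w_i)$, for some positive function $f$ on blocks. Then $\D\A\E\to\E\A\D$ has probability $\alpha\beta$.
\end{thm}

\begin{proof}
Let $g\in\{0,\dots,r\}$ be the number of light particles met when moving right from the $\D$ to the $\E$. It determines the state up to rotation, and each value of $g$ corresponds to $n$ states. For $1\le g\le r-1$ the nonempty blocks are $\D$ and $\E$. So these values have the same stationary mass, which we scale to $1$. Let $\pi_r$ be the mass of $g=r$.

From $g\ge2$, the chain moves to $g-1$ with probability $s=\alpha+\beta-2\alpha\beta$, and to $g-2$ with probability $\alpha\beta$. From $g=0$ its only move is to $r$. From $g=1$ it can move only to $0$, $r$ or $r-1$. The last of these is the move $\D\A\E\to\E\A\D$; call its probability $\omega$. The balance equations at $r-2$ and at $r-1$ are
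\[
s+\alpha\beta=s+\alpha\beta\,\pi_r,\qquad s+\alpha\beta=s\,\pi_r+\omega .
\]
Hence $\pi_r=1$ and $\omega=\alpha\beta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{arita} C.~Arita, Phase transitions in the two-species totally asymmetric exclusion process with open boundaries, \emph{J. Stat. Mech.} (2006), P12008.
\bibitem{cw} S.~Corteel and L.~K.~Williams, Tableaux combinatorics for the asymmetric exclusion process, \emph{Adv. Appl. Math.} 39 (2007).
\bibitem{dl} C.~Defant and R.~Li, Ungarian Markov chains, \emph{Electron. J. Probab.} 28 (2023).
\bibitem{dehp} B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier, Exact solution of a 1D asymmetric exclusion model using a matrix formulation, \emph{J. Phys. A} 26 (1993).
\bibitem{djls} B.~Derrida, S.~A.~Janowsky, J.~L.~Lebowitz and E.~R.~Speer, Exact solution of the totally asymmetric simple exclusion process: shock profiles, \emph{J. Stat. Phys.} 73 (1993).
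\bibitem{ds} E.~Duchi and G.~Schaeffer, A combinatorial approach to jumping particles: the parallel TASEP, \emph{Random Structures Algorithms} 33 (2008).
\bibitem{evans} M.~R.~Evans, Exact steady states of disordered hopping particle models with parallel and ordered sequential dynamics, \emph{J. Phys. A} 30 (1997).
\bibitem{ers} M.~R.~Evans, N.~Rajewsky and E.~R.~Speer, Exact solution of a cellular automaton for traffic, \emph{J. Stat. Phys.} 95 (1999).
\bibitem{ffk} P.~A.~Ferrari, L.~R.~G.~Fontes and Y.~Kohayakawa, Invariant measures for a two-species asymmetric process, \emph{J. Stat. Phys.} 76 (1994).
\bibitem{fp} P.~A.~Ferrari and L.~P.~R.~Pimentel, Competition interfaces and second class particles, \emph{Ann. Probab.} 33 (2005).
\bibitem{gn} J.~de Gier and B.~Nienhuis, Exact stationary state for an asymmetric exclusion process with fully parallel dynamics, \emph{Phys. Rev. E} 59 (1999).
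\bibitem{good} I.~J.~Good, Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes, \emph{Proc. Cambridge Philos. Soc.} 56 (1960).
\bibitem{mandelshtam} O.~Mandelshtam, Multi-Catalan tableaux and the two-species TASEP, arXiv:1502.00948.
\bibitem{ms} J.~Martin and P.~Schmidt, Multi-type TASEP in discrete time, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 8 (2011).
\bibitem{ssni} M.~Schreckenberg, A.~Schadschneider, K.~Nagel and N.~Ito, Discrete stochastic models for traffic flow, \emph{Phys. Rev. E} 51 (1995).
\bibitem{uchiyama} M.~Uchiyama, Two-species asymmetric simple exclusion process with open boundaries, \emph{Chaos Solitons Fractals} 35 (2008).
\bibitem{ws} M.~Woelki and M.~Schreckenberg, Exact matrix-product states for parallel dynamics: open boundaries and excess mass on the ring, \emph{J. Stat. Mech.} (2009), P05014.
\end{thebibliography}

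\end{document}
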